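\documentclass[fleqn,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medskip}

\title{A short existence proof for the stationary Broadwell model in a square.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}\\
Arkeryd and Nouri showed that the stationary Broadwell model in a square has a renormalized solution with finite entropy dissipation whenever the inflow has finite mass and entropy. A short self-contained proof is given. It rests on a Lipschitz estimate for a two-point problem on a single characteristic, which yields both the approximate solutions and their strong compactness. As a by-product, finite mass alone is shown to suffice for existence.
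\footnotetext[1]{2020 Mathematics Subject Classification 82C40, 35Q20.}
\footnotetext[2]{Key words; Broadwell model, stationary boundary value problem, renormalized solution.}

\section{Introduction.}

Let $I=[0,1]$. A steady Broadwell gas in the square $I^2$ with prescribed inflow is governed by
\begin{align}
&\partial_xF_1=-\partial_xF_2=F_3F_4-F_1F_2, &&F_1(0,\cdot)=f_{b1},\quad F_2(1,\cdot)=f_{b2},\nonumber\\
&\partial_yF_3=-\partial_yF_4=F_1F_2-F_3F_4, &&F_3(\cdot,0)=f_{b3},\quad F_4(\cdot,1)=f_{b4}.\label{broadwell}
\end{align}
Here $F_1,\dots,F_4$ are the densities of particles with velocities $(1,0)$, $(-1,0)$, $(0,1)$, $(0,-1)$.

Two notions of solution are used for non-negative $F\in(L^1(I^2))^4$. They are written for $F_1$, and the corresponding conditions are imposed on the other components. For a \emph{mild} solution, $F_1F_2$ and $F_3F_4$ are integrable on almost every horizontal line, and
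\begin{align}\label{mild}
F_1(x,y)=f_{b1}(y)+\int_0^x(F_3F_4-F_1F_2)(t,y)\,dt\quad\text{a.e. in }I^2.
\end{align}
Variation of constants turns \eqref{mild} into the usual exponential multiplier form. For a \emph{renormalized} solution,
\begin{align}\label{renormalized}
\partial_x\ln(1+F_1)=\frac{F_3F_4}{1+F_1}-\frac{F_1F_2}{1+F_1},\qquad F_1(0,\cdot)=f_{b1},
\end{align}
holds in the sense of distributions, with both quotients in $L^1(I^2)$.

Entropy and entropy dissipation are measured by the non-negative functions
\begin{align*}
\Phi(t)=t\ln t-t+1,\qquad D(p,q)=(p-q)\ln\frac pq .
\end{align*}
We set $D(0,0)=0$ and $D(p,0)=D(0,p)=+\infty$ for $p>0$, so that $D$ is lower semicontinuous. Non-negative data have finite mass and entropy exactly when
\begin{align*}
E:=\sum_{i=1}^4\int_I\Phi(f_{bi})<+\infty .
\end{align*}
Our purpose is to give a simple proof of the following theorem of Arkeryd and Nouri \cite{AN}.

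\begin{theorem}\label{main}
Let $f_{b1},\dots,f_{b4}$ be non-negative, with finite mass and entropy. Then \eqref{broadwell} has a non-negative solution $F\in(L^1(I^2))^4$ which is both mild and renormalized, and whose entropy dissipation satisfies
\begin{align}\label{dissipation}
\int_{I^2}D(F_3F_4,F_1F_2)\,dxdy\leq E .
\end{align}
\end{theorem}

The mathematical theory of discrete velocity models is surveyed in \cite{PI}, and explicit solutions of the plane Broadwell model can be found in \cite{B}. Cercignani, Illner and Shinbrot \cite{CIS} solved \eqref{broadwell} for continuous data. The proof of Theorem \ref{main} in \cite{AN} begins with a truncated, damped and mollified system, solved by monotone iteration and a fixed point argument. Two limits are then taken, and each requires its own scheme of alternating upper and lower approximations. The later existence results \cite{AN2}, \cite{AN3} for plane models exclude collinear interacting velocities, and so do not cover \eqref{broadwell}.

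The proof below has one approximation and one limit. Only the gain terms are truncated, so on each characteristic the approximations solve the same two-point problem $u'=-v'=g-uv$. Its solution is a Lipschitz function of $g$ and of the boundary values, with a constant controlled by $u+v$. Comparing two parallel lines then transfers the regularity in $y$ of $F_3F_4$ directly to $F_1$ and $F_2$. This replaces the damping, the mollified collision operator and all the iteration schemes.

Several ideas come from earlier work. Freezing the gain term, and obtaining compactness by solving twice, is the method of \cite{CIS}, as recalled in \cite{AN}. From \cite{AN} we take the use of the sums $F_1+F_2$ and $F_3+F_4$, the removal of the lines on which they are large, and the combination of the transversal regularity of the gain term with the Kolmogorov-Riesz theorem. The sign behind our Lipschitz estimate is also used there, qualitatively, to identify the upper and lower limits of an alternating scheme. The bound of a gain term by the loss term and the entropy dissipation is standard, see \cite{DPL}. No result of these papers is assumed.

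Section \ref{approximations} treats the two-point problem and constructs the approximations. Section \ref{limit} proves their compactness and Theorem \ref{main}. It closes with a remark, not needed for the theorem, which extends the existence statement to all non-negative integrable data.

\section{Approximations.}\label{approximations}

Write $p\wedge q=\min(p,q)$ and $p_+=\max(p,0)$, and let $\|\cdot\|_1$, $\|\cdot\|_\infty$ be the norms of $L^1(I)$, $L^\infty(I)$. The first lemma concerns a single characteristic with a given gain term.

\begin{lemma}\label{line}
Let $\alpha,\beta>0$, and let $g\in C(I)$ be non-negative. The problem
\begin{align}\label{two-point}
u'=-v'=g-uv,\qquad u(0)=\alpha,\quad v(1)=\beta,
\end{align}
has a unique positive $C^1$ solution. The sum $a=u+v$ is constant, and
\begin{align}\label{line-bounds}
a\leq\alpha+\beta+\|g\|_1,\qquad \|u'\|_1\leq a+a^2,\qquad \|(uv)'\|_1\leq a^2+a^3 .
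\end{align}
If $(\tilde u,\tilde v)$ is the solution for data $(\tilde\alpha,\tilde\beta,\tilde g)$, and both sums $a,\tilde a$ are at most $M$, then
\begin{align}\label{stability}
\|u-\tilde u\|_\infty+\|v-\tilde v\|_\infty\leq C_M\big(|\alpha-\tilde\alpha|+|\beta-\tilde\beta|+\|g-\tilde g\|_1\big),
\end{align}
where $C_M$ depends only on $M$.
\end{lemma}

\noindent\underline{Proof of Lemma \ref{line}.}\\
For a parameter $a\geq0$, solve the initial value problem
\begin{align*}
u'=g-u_+(a-u)_+,\qquad u(0)=\alpha .
\end{align*}
The right-hand side is Lipschitz in $u$. The solution exists on $I$, depends continuously on $a$, and satisfies $-au_+\leq u'\leq g$. Hence $\alpha e^{-a}\leq u\leq\alpha+\|g\|_1$. By the intermediate value theorem, $a=u(1)+\beta$ for some $a\in[0,\alpha+\beta+\|g\|_1]$. For this $a$, put $v=a-u$. Then $v(1)=\beta$ and $v'\leq av_+$, so $v\geq\beta e^{-a}$. Thus $(u,v)$ is a positive solution of \eqref{two-point}. The last two bounds in \eqref{line-bounds} follow from
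\begin{align*}
|u'|\leq g+uv=u'+2uv\leq u'+a^2,\qquad (uv)'=(v-u)u'.
\end{align*}

Now take any two positive solutions with sums at most $M$. Let $\delta$ be the bracket in \eqref{stability}, and put $z=u-\tilde u$, $c=a-\tilde a$. Then $v-\tilde v=c-z$, and
\begin{align*}
z'=(\tilde u-v)z+(g-\tilde g)-c\,\tilde u .
\end{align*}
So $z=r-cs$, where
\begin{align*}
&r'=(\tilde u-v)r+g-\tilde g,\quad r(0)=\alpha-\tilde\alpha,\qquad\qquad s'=(\tilde u-v)s+\tilde u,\quad s(0)=0 .
\end{align*}
Since $|\tilde u-v|\leq M$ and $0\leq\tilde u\leq M$, variation of constants gives $|r|\leq e^M\delta$ and $0\leq s\leq Me^M$. The boundary condition at $x=1$ reads
\begin{align*}
c\,(1+s(1))=\beta-\tilde\beta+r(1).
\end{align*}
As $s(1)\geq0$, this gives $|c|\leq(1+e^M)\delta$. The bounds on $r$, $s$ and $c$ prove \eqref{stability}, and with it uniqueness. \cqfd

Extend each $f_{bi}$ by the value $1$ outside $I$. For an integer $k\geq1$, let $f^k_{bi}$ be the convolution of this extension with the centered Gaussian of variance $1/k$. These functions are smooth and positive. By Jensen's inequality and $\Phi(1)=0$,
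\begin{align}\label{data}
\sum_{i=1}^4\int_I\Phi(f^k_{bi})\leq E,\qquad\text{and}\qquad f^k_{bi}\rightarrow f_{bi}\ \text{ in }L^1(I).
\end{align}

\begin{lemma}\label{existence}
For every $k\geq1$ there are positive continuous functions $F^k_1,\dots,F^k_4$ on $I^2$, with ingoing values $f^k_{b1},\dots,f^k_{b4}$, which satisfy pointwise
\begin{align}\label{truncated}
\partial_xF^k_1=-\partial_xF^k_2=G^k-P^k,\qquad \partial_yF^k_3=-\partial_yF^k_4=H^k-R^k,
\end{align}
where
\begin{align*}
P^k=F^k_1F^k_2,\qquad R^k=F^k_3F^k_4,\qquad G^k=R^k\wedge k,\qquad H^k=P^k\wedge k .
\end{align*}
\end{lemma}

\noindent\underline{Proof of Lemma \ref{existence}.}\\
Consider the closed convex set $K=\{G\in C(I^2);\ 0\leq G\leq k\}$. Given $G\in K$, solve \eqref{two-point} on each horizontal line, with gain $G$ and boundary values $f^k_{b1},f^k_{b2}$. Call the result $(F_1,F_2)$, and put $H=(F_1F_2)\wedge k$. Next solve \eqref{two-point} on each vertical line, with gain $H$ and boundary values $f^k_{b3},f^k_{b4}$. Call the result $(F_3,F_4)$, and put $\mathcal TG=(F_3F_4)\wedge k$.

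By \eqref{line-bounds}, all the sums are at most $M=k+2\max_i\|f^k_{bi}\|_\infty$. Therefore \eqref{stability} shows that each step produces continuous functions on $I^2$, and that $\mathcal T:K\rightarrow K$ is continuous in the uniform norm.

By their equations, $F_1,F_2$ are Lipschitz in $x$ and $F_3,F_4$ are Lipschitz in $y$. In particular $H$ is Lipschitz in $x$. Applying \eqref{stability} to two vertical lines, we see that $F_3,F_4$ are Lipschitz in $x$ as well. None of the Lipschitz constants depends on $G$, so $\mathcal T(K)$ is relatively compact by the Arzel\`a-Ascoli theorem. Schauder's theorem gives a fixed point of $\mathcal T$, and the associated $F$ solves \eqref{truncated}. \cqfd

\section{Passage to the limit.}\label{limit}

There are three steps. Lemma \ref{entropy} derives uniform integrability from the entropy inequality, Lemma \ref{compactness} proves strong compactness, and Lemma \ref{solution} identifies the limit.

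By \eqref{truncated}, each of the sums
\begin{align*}
a^k(y)=F^k_1+F^k_2,\qquad b^k(x)=F^k_3+F^k_4
\end{align*}
depends on one variable only. A sequence $(\phi^k)$ on $I$ or $I^2$ is \emph{uniformly integrable} if $\sup_k\int_S|\phi^k|\rightarrow0$ as the measure $|S|$ tends to zero. Such a sequence is bounded in $L^1$. The index $k$ is omitted in estimates that concern a single approximation.

\begin{lemma}\label{entropy}
The approximations satisfy $\int_{I^2}D(G^k,H^k)\leq E$. Moreover,
\begin{itemize}
\item[(i)] $(a^k)$ and $(b^k)$ are uniformly integrable on $I$;
\item[(ii)] for each $M>0$, $(G^k{\bf 1}_{\{a^k\leq M\}})$ and $(H^k{\bf 1}_{\{b^k\leq M\}})$ are uniformly integrable on $I^2$.
\end{itemize}
\end{lemma}

\noindent\underline{Proof of Lemma \ref{entropy}.}\\
Since $\Phi'=\ln$, the equations \eqref{truncated} give
\begin{align*}
&\partial_x\big(\Phi(F_1)-\Phi(F_2)\big)+\partial_y\big(\Phi(F_3)-\Phi(F_4)\big)=(G-P)\ln P+(H-R)\ln R\\
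&\qquad=-(G-H)\ln\frac RP-(P-k)_+\ln P-(R-k)_+\ln R\ \leq\ -D(G,H).
\end{align*}
The inequality holds because $k\geq1$ and $G/H$ lies between $1$ and $R/P$. Integrating over $I^2$ and using \eqref{data}, we obtain
\begin{align*}
\int_I\Big(\Phi(F_1(1,t))+\Phi(F_2(0,t))+\Phi(F_3(t,1))+\Phi(F_4(t,0))\Big)dt+\int_{I^2}D(G,H)\leq E .
\end{align*}
This contains the dissipation bound. As $\Phi$ is non-negative and superlinear, it also shows that the outgoing values are uniformly integrable. So are the ingoing ones, by \eqref{data}. Now (i) follows from $a=F_1(1,\cdot)+f^k_{b2}$ and $b=F_3(\cdot,1)+f^k_{b4}$.

For $\gamma>1$, distinguishing the cases $G\leq\gamma H$ and $G>\gamma H$ gives $G\leq\gamma H+D(G,H)/\ln\gamma$. Since $H\leq a^2$,
\begin{align*}
\int_SG\,{\bf 1}_{\{a\leq M\}}\leq\gamma M^2|S|+\frac E{\ln\gamma},\qquad S\subset I^2 .
\end{align*}
Taking $\gamma$ large and then $|S|$ small proves (ii) for $G$. The case of $H$ is symmetric. \cqfd

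\begin{lemma}\label{compactness}
The sequence $(F^k)$ is relatively compact in $(L^1(I^2))^4$.
\end{lemma}

\noindent\underline{Proof of Lemma \ref{compactness}.}\\
By symmetry it is enough to treat $F^k_1$, which is bounded in $L^1$ by (i). Extend $F^k_1$ and $a^k$ by zero. The Kolmogorov-Riesz theorem (see \cite{HH}) states that a bounded sequence $(\phi^k)$ in $L^1(\R^2)$, supported in a fixed bounded set, is relatively compact if $\sup_k\|\phi^k(\cdot+\xi)-\phi^k\|_{L^1(\R^2)}\rightarrow0$ as $\xi\rightarrow0$. It suffices to check this for $\xi=(h,0)$ and $\xi=(0,h)$, with $0<h<1$.

Let $m$ bound all the norms $\|a^k\|_1$ and $\|b^k\|_1$. For $M>0$ put
\begin{align*}
Y=\{y\in[0,1-h];\ a(y)\leq M\ \text{ and }\ a(y+h)\leq M\}.
\end{align*}
Both translation differences of $F_1$ vanish for $y\notin[-h,1]$, and their $L^1$ norms in $x$ are at most $2a(y)+a(y+h)$. The set $[-h,1]\setminus Y$ has measure at most $2h+2m/M$. By (i), its contribution is arbitrarily small, uniformly in $k$, when $M$ is large and $h$ is small. It remains to show, for fixed $M$, that the contribution of $y\in Y$ tends to zero with $h$, uniformly in $k$.

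For $y\in Y$, the total variation of $F_1(\cdot,y)$ on $\R$, including the jumps at $0$ and $1$, is at most $3M+M^2$ by \eqref{line-bounds}. So for $\xi=(h,0)$ the contribution is at most $h(3M+M^2)$.

For $\xi=(0,h)$, let $\Delta_h$ denote the increment from $y$ to $y+h$. Estimate \eqref{stability}, applied to the horizontal lines at heights $y$ and $y+h$, gives
\begin{align*}
\int_{I\times Y}|\Delta_hF_1|\leq C_M\int_0^{1-h}\big(|\Delta_hf^k_{b1}|+|\Delta_hf^k_{b2}|\big)dy+C_M\int_{I\times Y}|\Delta_hG| .
\end{align*}
The first term tends to zero with $h$, uniformly in $k$, because the data converge in $L^1$. For the second, note that $|\Delta_hG|\leq|\Delta_hR|$, and that $\int_I|\partial_yR|\,dy\leq N^2+N^3$ on every vertical line with $b(x)\leq N$, by \eqref{line-bounds}. Hence, for any $N>0$,
\begin{align*}
\int_{I\times Y}|\Delta_hG|\leq h(N^2+N^3)+2\int_{\{b>N\}\times I}G\,{\bf 1}_{\{a\leq M\}} .
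\end{align*}
The last integral is taken over a set of measure at most $m/N$. By (ii), it tends to zero as $N\rightarrow+\infty$, uniformly in $k$. Choose $N$ large and then $h$ small. \cqfd

Pass to a subsequence along which $F^k\rightarrow F$ in $L^1$ and almost everywhere.

\begin{lemma}\label{solution}
The function $F$ solves \eqref{broadwell} in both the mild and the renormalized sense.
\end{lemma}

\noindent\underline{Proof of Lemma \ref{solution}.}\\
Again it is enough to treat $F_1$. Almost everywhere, $G^k\rightarrow F_3F_4$, $P^k\rightarrow F_1F_2$, and $a^k\rightarrow a:=F_1+F_2$, which is an integrable function of $y$ alone. Fix $M$, and put $\chi^k(y)=(M-a^k(y))_+$ and $\chi(y)=(M-a(y))_+$. The sequence $(\chi^kG^k)$ is uniformly integrable by (ii), and $0\leq\chi^kP^k\leq M^3$. By Vitali's convergence theorem,
\begin{align*}
\chi^kG^k\rightarrow\chi F_3F_4,\qquad \chi^kP^k\rightarrow\chi F_1F_2\qquad\text{in }L^1(I^2).
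\end{align*}
Consequently every term of the identity
\begin{align*}
\chi^k(y)F^k_1(x,y)=\chi^k(y)f^k_{b1}(y)+\int_0^x\chi^k(y)(G^k-P^k)(t,y)\,dt
\end{align*}
converges in $L^1(I^2)$. For almost every $y$ with $a(y)<M$, it follows that $F_1F_2$ and $F_3F_4$ are integrable in $x$ and that \eqref{mild} holds. Since $M$ is arbitrary, $F$ is a mild solution.

After a change on a null set, $F_1(\cdot,y)$ is therefore absolutely continuous for almost every $y$, with $F_1(0,y)=f_{b1}(y)$ and $0\leq F_1\leq a(y)$. The chain rule gives \eqref{renormalized} on each such line. Integration in $x$ yields
\begin{align*}
\int_I\frac{F_1F_2}{1+F_1}\,dx\leq a(y),\qquad \int_I\frac{F_3F_4}{1+F_1}\,dx\leq\ln\big(1+F_1(1,y)\big)+a(y)\leq2a(y).
\end{align*}
So both quotients belong to $L^1(I^2)$, and by Fubini's theorem \eqref{renormalized} holds in the sense of distributions. \cqfd

Finally, $(G^k,H^k)\rightarrow(F_3F_4,F_1F_2)$ almost everywhere, and $D$ is non-negative and lower semicontinuous. Fatou's lemma and Lemma \ref{entropy} give \eqref{dissipation}. Theorem \ref{main} is proved.

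\begin{remark}\label{mass-only}
Problem \eqref{broadwell} has a non-negative mild and renormalized solution in $(L^1(I^2))^4$ for all non-negative $f_{bi}\in L^1(I)$, even when $E=+\infty$.
\end{remark}

\noindent\underline{Proof of Remark \ref{mass-only}.}\\
Lemma \ref{existence} does not use the finiteness of $E$, and Lemmas \ref{compactness} and \ref{solution} use it only through (i) and (ii). We derive these two properties from the mass balance. By \eqref{truncated},
\begin{align*}
a=f^k_{b1}+f^k_{b2}+\int_I(G-P)\,dx,\qquad b=f^k_{b3}+f^k_{b4}+\int_I(H-R)\,dy .
\end{align*}
Since $G+H\leq P+R$, we have $\|a\|_1+\|b\|_1\leq m:=\sup_k\sum_i\|f^k_{bi}\|_1$. Integrate the first identity over $A=\{a>N\}$ and the second over $B=\{b>N\}$, and add. The collision terms have a non-positive sum on $B\times A$. Also $G\leq Nb$ for $x\notin B$, and $H\leq Na$ for $y\notin A$. Therefore
\begin{align}
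&\int_Aa+\int_Bb+\int_{B^c\times A}P+\int_{B\times A^c}R\nonumber\\
&\qquad\leq\int_A(f^k_{b1}+f^k_{b2})+\int_B(f^k_{b3}+f^k_{b4})+mN(|A|+|B|).\label{levels}
\end{align}
Let $L>1$. Since $\int_0^\infty(|A|+|B|)\,dN\leq m$, there is a level $N\in[L,L^2]$, depending on $k$, with $N(|A|+|B|)\leq m/\ln L$. The data converge in $L^1$, so they are uniformly integrable. At this level the right-hand side of \eqref{levels} is thus at most some $\omega(L)$, which is independent of $k$ and tends to zero as $L\rightarrow+\infty$. In particular,
\begin{align*}
\int_{\{a>L^2\}}a+\int_{\{b>L^2\}}b+\int_{\{b\leq L\}\times\{a>L^2\}}H+\int_{\{b>L^2\}\times\{a\leq L\}}G\leq\omega(L).
\end{align*}
This gives (i). Since $G\leq b^2$, it also gives $\int_SG\,{\bf 1}_{\{a\leq M\}}\leq L^4|S|+\omega(L)$ for $L\geq M$. The symmetric bound holds for $H$, and (ii) follows. \cqfd

\end{document}
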